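\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\W}{\mathcal W}
\newcommand{\eps}{\varepsilon}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\ee}{\mathfrak e}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{defi}[theo]{Definition}
\numberwithin{equation}{section}

\title[Dissipative Boltzmann equation in 1-D]{One dimensional dissipative Boltzmann equation: uniqueness and non-uniqueness of the self-similar profile}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the self-similar profiles of the dissipative Boltzmann equation on the line with kernel $|x-y|^\gamma$. We prove that: (1) for every $\gamma>0$, hard spheres included, and nearly elastic collisions, there is exactly one profile with a finite moment of order $1+\gamma$; (2) for every $\gamma>0$ and every inelasticity, there is a continuum of profiles with finite moments of all orders below $1+\gamma$. Hence, for nearly elastic collisions, the profile is unique in the class $L^1_{\max(\gamma,2)}$ of the known existence theorem if and only if $\gamma\le1$. The proof of (1) combines a WKB approximation, a relative entropy inequality and a study of the degenerate limit problem.
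\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the equation $\partial_tf=\Q(f,f)$ on the real line, where
\[
\Q(f,f)(x)=\int_\R f(x-ay)f(x+by)|y|^\gamma\dd y-f(x)\int_\R f(x+y)|y|^\gamma\dd y,
\]
$\gamma>0$, $a\in(0,1)$ and $b=1-a$. Since $a$ and $b$ play symmetric roles, we assume $a\le\frac12$. The restitution coefficient is $b-a$. Thus $a=\frac12$ describes sticky particles and $a\to0$ is the quasi-elastic limit. Hard spheres correspond to $\gamma=1$. In the Maxwellian case $\gamma=0$, introduced in \cite{BK}, the self-similar profile is explicit \cite{BMP} and the long time behaviour is well understood \cite{CT}.

\subsection{Self-similar equation and the uniqueness problem}
Let $c>0$ and $V(t)=(1+c\gamma t)^{1/\gamma}$. Then $V(t)G(V(t)x)$ is a solution when
\begin{equation}\label{steady}
c\,(xG)'=\Q(G,G).
\end{equation}
A dilation of $G$ changes the value of $c$ at will. Alonso, Bagland, Cheng and Lods \cite{ABCL} proved that \eqref{steady} has a solution in $L^1_{\max(\gamma,2)}(\R)$ with unit mass and zero mean, and they left its uniqueness open. Alonso, Bagland, Ca\~nizo, Lods and Throm \cite{ABCLT1,ABCLT2} proved uniqueness for $a=\frac12$ and $\gamma$ small, by perturbing the Maxwellian case. In \cite{ABCLT1} they expect it for all kernels and all inelasticities. To our knowledge nothing else is known. We address two questions.

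\smallskip
\noindent\textbf{Question 1.} Is the profile unique for hard spheres, and more generally when $\gamma$ is not small?

\noindent\textbf{Question 2.} In which class can uniqueness hold?
\smallskip

In higher dimensions, Mischler and Mouhot \cite{MM} proved uniqueness for nearly elastic hard spheres by perturbing the Maxwellian equilibrium. As noted in \cite{ABCL,ABCLT1}, that argument has no counterpart on the line, where the elastic operator vanishes. The quasi-elastic limit leads instead to the granular media equation \cite{BCP,To}, which has infinitely many singular self-similar solutions. For $\gamma>1$ a whole curve of them consists of local minimizers of the interaction energy \cite{KKLS}. The limit problem therefore does not select a profile by itself. Formal and numerical studies of this regime \cite{BBRTW,BTE} predict two symmetric peaks for hard spheres.

\subsection{Notations}
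We write $z=x-y$ throughout, so that a collision sends $(x,y)$ to $(x-az,y+az)$. We set $\eps=a/b$ and $\langle x\rangle=(1+x^2)^{1/2}$. The norm of $L^p(\R)$ is $\|\cdot\|_p$, and $L^1_k$ is the space with weight $\langle x\rangle^k$. For a measure $f$,
\[
M_k(f)=\int|x|^k f(\mathrm dx),\qquad \Sigma_f(x)=\int|z|^\gamma f(\mathrm dy),\qquad V_f(x)=\int|z|^\gamma z\,f(\mathrm dy).
\]
Note that $V_f'=(1+\gamma)\Sigma_f$. The letters $C$ and $\kappa$ stand for large and small positive constants. The notation $A\lesssim B$ means $A\le CB$, and $A\approx B$ means $A\lesssim B\lesssim A$. Except in Lemma \ref{lem:bdd} and Section \ref{sec:flux}, the constants do not depend on $\eps$.

\subsection{Collision operator and definition of profiles}
Put $\Delta\varphi(x,y)=\varphi(x-az)+\varphi(y+az)-\varphi(x)-\varphi(y)$.

\begin{defi}
A \emph{profile} is a probability measure $G\ne\delta_0$ with $M_{\max(1,\gamma)}(G)<\infty$ such that
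\begin{equation}\label{weak}
c\int x\varphi'(x)\,G(\mathrm dx)+\frac12\iint|z|^\gamma\Delta\varphi\;G(\mathrm dx)G(\mathrm dy)=0
\end{equation}
for all $\varphi\in C^1_c(\R)$. It is \emph{regular} if $M_{1+\gamma}(G)<\infty$.
\end{defi}

By truncation, \eqref{weak} holds whenever $\varphi$ and $\varphi'$ are bounded and continuous, as required in \cite{ABCL}. We define the \emph{flux} of a profile by
\[
J(G)=-\frac12\iint|z|^\gamma\Delta\varphi\;G(\mathrm dx)G(\mathrm dy)-cM_1(G),\qquad\varphi(x)=|x|.
\]
It is finite because $0\le-\Delta\varphi\le2\min(|x|,|y|)$ for this $\varphi$. For a regular profile \eqref{weak} extends to Lipschitz test functions, and so $J(G)=0$.

\subsection{Strategy and main results}

\begin{theo}\label{th:uniq}
For every $\gamma>0$ there is $a_0(\gamma)>0$ such that, for $0<a<a_0(\gamma)$ and $c>0$, equation \eqref{steady} has exactly one regular profile. It is even and bounded, and all its moments are finite. If $c=a/b$, it converges weakly as $a\to0$ to a measure $\mu_\gamma$. For $\gamma\ge1$, $\mu_\gamma=\frac12(\delta_{-1/2}+\delta_{1/2})$. For $\gamma<1$, $\mu_\gamma$ is the centred probability measure minimizing $\iint\big(\frac{|z|^{2+\gamma}}{2+\gamma}-\frac{z^2}2\big)\mu(\mathrm dx)\mu(\mathrm dy)$.
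\end{theo}

Frank \cite{Fr} showed that this minimizer has a density proportional to $(R^2-x^2)^{-(1+\gamma)/2}$ on an interval $(-R,R)$. We shall not need that formula. The second theorem shows that the exponent $1+\gamma$ cannot be lowered.

\begin{theo}\label{th:flux}
Let $\gamma>0$, $a\in(0,\frac12]$ and $c>0$. For every $J\ge0$ there is an even bounded profile $G$ with $J(G)=J$ and $M_k(G)<\infty$ for all $0<k<1+\gamma$. For $J=0$ it can be chosen regular.
\end{theo}

Since $\max(\gamma,2)<1+\gamma$ exactly when $\gamma>1$, we obtain the following.

\begin{cor}
Consider the profiles in $L^1_{\max(\gamma,2)}(\R)$ with zero mean. If $\gamma\le1$ and $a<a_0(\gamma)$, there is exactly one. If $\gamma>1$, there is a continuum of them for every $a$.
\end{cor}

Uniqueness for all $(\gamma,a)$ is therefore false in the class of \cite{ABCL}. We do not settle whether the \emph{regular} profile is unique for every $a$, and our $a_0(\gamma)$ is not explicit.

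Section \ref{sec:apriori} gives tail bounds and describes the limit points of regular profiles as $a\to0$. Section \ref{sec:flux} proves Theorem \ref{th:flux} by injecting particles at a large velocity, an idea that Ben-Naim and Machta \cite{BM} used for stationary cascades without drift. In Section \ref{sec:wkb} we show that a regular profile is close to $e^{\Phi/\eps}$ times a smooth amplitude, in a norm that also controls regions where it is exponentially small. The ansatz is classical for master equations \cite{KMK}. The difficulty in justifying it is at $x=0$, where the drift vanishes and the jumps may lie close to a lattice; it is handled in Appendix \ref{app}. In Section \ref{sec:uniq} we apply the positivity of the relative entropy to two profiles. Their normalized difference then has a nonzero limit, which we exclude separately for $\gamma<1$, $\gamma=1$ and $\gamma>1$.

\section{A priori estimates}\label{sec:apriori}

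\subsection{Boundedness, moments and tails}

\begin{lem}\label{lem:bdd}
Every profile has a bounded density. A regular profile has zero mean and finite moments of all orders.
\end{lem}

\begin{proof}
We begin as in \cite{ABCL}. We have $c(xG)'=\Q^+-\Sigma_GG$, where both terms are finite measures. So $xG$ is a bounded function, and $G$ is the sum of a density $O(1/|x|)$ and an atom $m\delta_0$. Testing with $\varphi(x/r)$ and letting $r\to0$ gives $mM_\gamma=0$, so $m=0$. Then $\Q^+\in L^1$, and $xG$ is absolutely continuous and vanishes at $0$. Hence
\[
c\,r\,G(\pm r)\le\iint_{|bx+ay|\le r}|z|^\gamma G(x)G(y)\dd x\dd y .
\]
Assume $G\lesssim1+|x|^{-\beta}$ with $0<\beta\le1$, and let $r\le1$. The region $|y|\le2r/a$ contributes $O(r^{\gamma+1-\beta})$. In the other region $|x|\approx|y|$ and $x$ lies in an interval of length $2r/b$, which contributes $O(r+r^{1+\gamma-\beta})$. Thus $\beta$ can be replaced by $(\beta-\gamma)_+$. After finitely many steps $G$ is bounded.

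Let $G$ be regular. The choice $\varphi=x$ shows that its mean is zero. Suppose $M_n<\infty$ with $n>1$. Take $\varphi$ convex and $C^1$, equal to $|x|^n$ on $[-R,R]$ and affine on each side. Then $-\Delta\varphi\ge0$, and Fatou's lemma as $R\to\infty$ gives $\iint|z|^\gamma(-\Delta|\cdot|^n)GG\le2cnM_n$. For $y$ bounded and $x$ large the integrand is at least $\kappa|x|^{n+\gamma}$. So $M_{n+\gamma}<\infty$, and we iterate.
\end{proof}

From now on, except in Section \ref{sec:flux}, we take $c=\eps$ small and consider only regular profiles. Define
\[
\B(f,u)(x)=\int f(y)|z|^\gamma z\int_0^1(1+s\eps)^\gamma u(x+s\eps z)\dd s\dd y,\qquad \B_fu=\B(f,u)-xu .
\]
Since $\eps\B(f,u)(x)=\int f(y)\int_x^{x+\eps z}|t-y|^\gamma u(t)\dd t\dd y$, we have
\begin{align}
\int\varphi\,\B(f,u)&=b\iint u(x)f(y)|z|^\gamma z\int_0^1\varphi(x-saz)\dd s\dd x\dd y,\label{dual}\\
\eps\,\partial_x\B(f,u)&=\int f(y)|z|^\gamma\big[(1+\eps)^{1+\gamma}u(x+\eps z)-u(x)\big]\dd y.\label{deriv}
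\end{align}
By \eqref{weak} and \eqref{dual}, $\B_GG$ is constant. It is integrable, so
\begin{equation}\label{fluxform}
\B_GG=0 .
\end{equation}
Put $v_G=x-bV_G$. Taylor's formula in \eqref{weak} gives, for locally Lipschitz $\xi$ with polynomially bounded derivative,
\begin{equation}\label{stress}
\int G\,v_G\,\xi=-ab\iint G(x)G(y)|z|^{\gamma+2}\int_0^1(1-s)\,\xi'(x-saz)\dd s\dd x\dd y .
\end{equation}

\begin{lem}\label{lem:tail}
There is $L_1\ge1$ such that any two regular profiles satisfy, for $|x|\ge L_1$,
\[
G_i(x)\le(L_1/|x|)^{1/\eps},\qquad|G_1-G_2|(x)\le(L_1/|x|)^{1/\eps}\,\|G_1-G_2\|_1 .
\]
\end{lem}

\begin{proof}
The test function $x^2$ gives $\iint|z|^{2+\gamma}GG=b^{-2}\iint z^2GG$, whence $M_{2+\gamma}\lesssim1$. Let $n=1/\eps$ and
\[
\mathcal A_G\varphi=\eps x\varphi'+\int G(y)|z|^\gamma\big(\varphi(x-az)-\varphi(x)\big)\dd y .
\]
If $|y|\le|x|/2$, then $|x-az|^n\le e^{-1/4}|x|^n$ and $|z|\ge|x|/2$. Otherwise $|z|\le3|y|$, and $|x-az|^n\le|x|^n+a|y|^n$ by convexity. So, for some $L_0\ge1$,
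\[
\mathcal A_G|x|^n\le-\kappa|x|^{n+\gamma}+CL_0^n+3^\gamma aM_{n+\gamma}(G).
\]
Integrating against $G$ gives $M_{n+\gamma}\lesssim L_0^n$.

Let $h=G_1-G_2$. Subtract the two equations and multiply by $|x|^n\operatorname{sgn}h$. This gives
\[
-\int|h|\,\mathcal A_{G_1}|x|^n\le\iint G_2(x)|h(y)||z|^\gamma\big(2|x|^n+a|y|^n\big)\dd x\dd y .
\]
For small $a$ it follows that $\int|h|(|x|/L_0)^n|x|^\gamma\lesssim\int|h|\langle x\rangle^\gamma$. The part $|x|\ge2L_0$ of the last integral is absorbed on the left, so the left side is $O(\|h\|_1)$.

Finally, $x$ lies between $y$ and any $t$ in the segment $[x,x+\eps z]$. So \eqref{fluxform} expresses $\eps xG(x)$ as an integral of $\pm|t-y|^\gamma G(t)G(y)$ over a set where $\max(|t|,|y|)\ge|x|$. Both bounds follow with $L_1=2L_0$.
\end{proof}

\subsection{Limit points}
For $0<m<1$ let $\nu_m=m\delta_{m-1}+(1-m)\delta_m$.

\begin{prop}\label{prop:limit}
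Any sequence of regular profiles with $\eps\to0$ has a subsequence converging weakly to a centred probability measure $\mu\neq\delta_0$ on $[-L_1,L_1]$. Along it, $\|xG\|_\infty\lesssim\eps^{-1/2}$. Let $v=x-V_\mu$. Then $xv(x)<0$ outside the convex hull of $\operatorname{supp}\mu$, and:
\begin{enumerate}
\item if $\gamma\le1$, then $\mu=\mu_\gamma$, the hull is an interval $[-R,R]$, and $v=0$ on it; if $\gamma<1$, the support is all of $[-R,R]$;
\item if $\gamma>1$, then $\mu=\nu_m$ for some $m$.
\end{enumerate}
In all cases, either $v(0)\neq0$ or $v'(0)\ge0$.
\end{prop}

\begin{proof}
Lemma \ref{lem:tail} gives compactness, and $v_G\to v$ in $C^1_{\rm loc}$. Taking $\xi=v_G$ in \eqref{stress} gives $\int Gv_G^2\lesssim\eps$. So $v=0$ on $\operatorname{supp}\mu$.

We claim that $v'\le0$ on $\operatorname{supp}\mu$. Otherwise some $x_0$ in the support is a simple zero of $v$ with $v'(x_0)>0$, and so is an atom. For a fixed small $\delta$, $v_G$ is increasing on $[x_0-2\delta,x_0+2\delta]$ and has a zero $x_\eps\to x_0$. Let $r\ll\delta$. Take $\xi$ piecewise affine, odd about $x_\eps$, and supported in $|x-x_\eps|\le\delta$, with slope $1$ on $|x-x_\eps|\le3r$ and slope $-3r/(\delta-3r)$ on the rest of that interval. Then $v_G\xi\ge0$, and \eqref{stress} yields
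\[
\iint_{|x-x_0|\le r,\ |az|\le r}|z|^{\gamma+2}G(x)G(y)\lesssim\frac r\delta\,M_{2+\gamma}(G).
\]
Since $G$ is centred, $\int|z|^{\gamma+2}G(y)\dd y\ge\kappa M_{2+\gamma}(G)$ for every $x$. The region $|az|>r$ contributes $O(\eps^k)$ for every $k$. On the other hand $J(G)=0$ gives $\eps M_1\lesssim M_1M_\gamma$, so that $M_{2+\gamma}\gtrsim\eps^{1+2/\gamma}$. We conclude that $\mu(\{x_0\})\lesssim r/\delta$ for all small $r$, a contradiction. In particular $\mu\ne\delta_0$, since $\mu=\delta_0$ would give $v'(0)=1$.

Next let $|x_0|\le L_1$ and let $k$ be a large constant. Apply \eqref{stress} to $\xi=\max(-2k\eps,\min(x-x_0,2k\eps))$. The left side is $O(\eps^{3/2})$ and $\mu$ is not a Dirac mass, so $\int_{|x-x_0|\le k\eps}G\lesssim\eps^{1/2}$. Now \eqref{fluxform} and Lemma \ref{lem:tail} give $|x_0|G(x_0)\lesssim\eps^{-1/2}$.

We have $v'=1-(1+\gamma)\Sigma_\mu$. Outside the hull, $\Sigma_\mu$ increases strictly with $|x|$, which gives the sign of $v$ there.

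Let $\gamma\le1$. On a bounded gap of the support, $v'$ is convex and nonpositive at the ends, and $v$ vanishes at the ends. So $v=0$ on the gap, and hence on the hull. For $\gamma<1$ the convexity is strict, so there is no gap. The potential $U_\mu=\mu*\big(\frac{|z|^{2+\gamma}}{2+\gamma}-\frac{z^2}2\big)$ has derivative $-v$, so it is minimal on $\operatorname{supp}\mu$. We now use the convexity argument of Lopes \cite{Lo}. For centred probability measures $\mu,\mu'$ with finite moments of order $2+\gamma$,
\[
\int(U_\mu-U_{\mu'})\dd(\mu-\mu')=C_\gamma\int|\hat\mu-\hat\mu'|^2|k|^{-3-\gamma}\dd k,\qquad C_\gamma>0 .
\]
Hence $\mu$ is the unique centred minimizer of the energy, and it is even. If $\gamma=1$, then $\Sigma_\mu=\frac12$ on the hull and $\Sigma_\mu''=2\mu$, so $\mu=\nu_{1/2}$.

Let $\gamma>1$. Then $v'$ is strictly concave. So $v$ has at most three zeros, and if it has three, $v'>0$ at the middle one. Thus $\mu$ has two atoms. The equation $v=0$ at both forces their distance to be $1$, that is $\mu=\nu_m$. Finally $v(0)=0$ only for $m=\frac12$, and then $v'(0)=1-(1+\gamma)2^{-\gamma}>0$.
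\end{proof}

\section{Existence of profiles with prescribed flux}\label{sec:flux}

\begin{proof}[Proof of Theorem \ref{th:flux}]
\emph{Step 1: a problem with a source.} For $0<\lambda\le1\le R$ and an even probability measure $F$, set
\[
\mathcal A_F\varphi=cx\varphi'+\int|z|^\gamma\big(\varphi(x-az)-\varphi(x)\big)F(\mathrm dy)+\lambda\Big(\frac{\varphi(R)+\varphi(-R)}2-\varphi(x)\Big).
\]
For $n$ large and all $t\ge0$,
\[
\tfrac12|1-t|^\gamma\big((b+at)^n-1\big)+\tfrac12(1+t)^\gamma\big(|b-at|^n-1\big)\le-\tfrac38+\tfrac18t^{n+\gamma}.
\]
Indeed, the first term is nonpositive for $t\le1$, and at most $t^{n+\gamma}\sup_{0\le u\le1}u^\gamma(1-bu)^n$ for $t>1$. In the second, $|b-at|\le b\max(1,t)$. Fix such an $n\ge2$. Since $F$ is even,
\[
\mathcal A_F|x|^n\le C+\lambda R^n-\tfrac14|x|^{n+\gamma}+\tfrac18M_{n+\gamma}(F).
\]
Let $\mathcal Z$ be the convex, weakly compact set of even probability measures with $M_{n+\gamma}\le8(C+\lambda R^n)$. For $F\in\mathcal Z$, consider the Markov process with generator $\mathcal A_F$ started at $0$. By the last inequality and Dynkin's formula, it does not explode and its time-averaged laws belong to $\mathcal Z$. Their limit points $G$ satisfy $\int\mathcal A_F\varphi\dd G=0$ for $\varphi\in C_c^1$. This relation is closed in $\mathcal Z\times\mathcal Z$ and linear in $G$. The Kakutani--Fan--Glicksberg fixed point theorem gives a solution with $G=F$.

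\emph{Step 2: uniform bounds.} For $0<k\le1$, approximating $|x|^k$ by test functions gives
\begin{equation}\label{mk}
ckM_k+\lambda(R^k-M_k)=-\frac12\iint|z|^\gamma\Delta|\cdot|^k\dd G\dd G .
\end{equation}
In particular $G\ne\delta_0$. If $k<1$, then $a^k+b^k>1$, so by homogeneity
\[
-|z|^\gamma\Delta|\cdot|^k\le C\big(|x|^k|y|^\gamma+|x|^\gamma|y|^k\big)-\kappa\big(|x|^{k+\gamma}+|y|^{k+\gamma}\big).
\]
For $\lambda\le ck/2$ we deduce
\begin{equation}\label{rev}
M_\gamma\gtrsim1,\qquad M_{k+\gamma}\lesssim M_kM_\gamma .
\end{equation}
Fix $k<1$ with $k+\gamma>1$, and let $S=M_{k+\gamma}^{1/(k+\gamma)}$. Then $S^k\lesssim M_k$. By H\"older's inequality and evenness, each of the sets $\{\pm x\ge\kappa S\}$ has mass at least $\kappa$. For $xy<0$ we have $-\Delta|\cdot|=2\min(|x|,|y|,a|z|)$. So \eqref{mk} with exponent $1$ gives $S^{1+\gamma}\lesssim S+\lambda R$. If $\lambda R$ is bounded, then so is $S$. By \eqref{rev}, every moment of order less than $1+\gamma$ is then bounded as $\lambda\to0$.

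\emph{Step 3: the limit.} Let $\lambda\to0$, with $R=J/\lambda$ if $J>0$ and $R=1$ if $J=0$. The moment bounds allow us to pass to the limit in the weak equation and in \eqref{mk} with exponent $1$. The limit is not $\delta_0$, because $M_\gamma\gtrsim1$. It is thus an even profile with flux $J$, and it is bounded by Lemma \ref{lem:bdd}. If $J=0$, Step 1 bounds $M_{n+\gamma}$ as well.
\end{proof}

\section{WKB approximation of regular profiles}\label{sec:wkb}

We follow a sequence $G\to\mu$ as in Proposition \ref{prop:limit}. Constants may depend on this sequence.

\subsection{The phase}
Let $\ee(t)=\int_0^1e^{st}\dd s$. To leading order, $u=e^{\Phi/\eps}$ solves $\B_fu=0$ if $\W_f(x,\Phi')=0$, where
\[
\W_f(x,p)=\int|z|^\gamma z\,\ee(pz)\,f(\mathrm dy)-x .
\]
We have $\partial_p\W_\mu>0$. The support of $\mu$ meets both half-lines, so $\W_\mu(x,\cdot)$ takes both signs. Hence it has a unique zero $p_\mu(x)$. The function $p_\mu$ is $C^1$ and has the sign of $v$, because $\W_\mu(x,0)=-v(x)$. Put $L=L_1+1$. For $|x|\ge L$ we have $xp_\mu<0$, and the equation gives $|p_\mu|\le\Sigma_\mu/|x|$.

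Let $\theta(x)=e^{-(|x|-L)_+}$ and $C_0=1+\int\theta|p_\mu|$. Fix $L_2\ge\max(L+2,L_1e^{3C_0})$, and set $K=[-L_2-1,L_2+1]$ and $K'=K+[-2,2]$. Let $0\le\chi\le1$ be smooth, supported in $K$, and equal to $1$ on $[-L_2,L_2]$. We work with the truncated profile
\[
F=\chi G\Big/\int\chi G .
\]

Let $\alpha=\min(\gamma,\frac12)$, and let $\|\cdot\|_*$ be the norm dual to that of the bounded $\alpha$-H\"older functions. Then $\|F-\mu\|_*\to0$. Let $\mathcal U$ be the set of complex $f\in L^1(K)$ in a small fixed $\|\cdot\|_*$-ball around $\mu$. By the implicit function theorem, for $f\in\mathcal U$ the equation $\W_f(x,p)=0$ has a solution $p[f]\in C^1(K')$ near $p_\mu$. It depends holomorphically on $f$, and $p[F]\to p_\mu$ in $C^1(K')$. Put $\Phi[f](x)=\int_0^xp[f]$ and $\Phi_\mu(x)=\int_0^xp_\mu$.

Define a weight on $K'$ by
\[
E=e^{\Psi/\eps},\qquad\Psi'=q:=\theta\,p[F],\qquad\int_{K'}E=1 .
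\]
Then $E\ge e^{-C_0/\eps}$ on $K'$. Also $E\le e^{-\kappa/\eps}$ on any fixed compact set that contains no maximum point of $\Phi_\mu$, for instance on $|x|\ge L-\frac12$. Since $q$ is uniformly Lipschitz, we have $q^2\lesssim\max\Psi-\Psi$, and therefore
\begin{equation}\label{Ebounds}
\|E\|_\infty\lesssim\eps^{-1/2},\qquad\|(1+q^2/\eps)E\|_2\lesssim\eps^{-1/4},\qquad\|E'\|_2\lesssim\eps^{-3/4}.
\end{equation}
Set $\|u\|_E=\|u/E\|_2$ and $\tn u=\|u\|_E+\eps\|u'\|_E$. The next estimate is proved in Appendix \ref{app}.

\begin{prop}\label{prop:lin}
If $u\in L^2$ is supported in $K$ and $\int u=0$, then $\eps\|u\|_E\lesssim\tn{\B_Fu}$.
\end{prop}

\subsection{Approximate profiles}

\begin{prop}\label{prop:wkb}
There is a probability density $A=A[F]$ supported in $K$, with $A\lesssim E$ on $K$ and $A\approx E$ on $[-L,L]$, such that
\begin{equation}\label{w1}
\|F-A\|_E\lesssim\eps^{3/2}.
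\end{equation}
Suppose that $G_1,G_2$ are two sequences with the same $\eps$ and the same limit $\mu$. Put $h=F_1-F_2$ and $\psi=\Phi[F_1]-\Phi[F_2]$. Then $A_1=e^\Lambda A_2$, where
\begin{equation}\label{Lam}
\Lambda=\psi/\eps+\vartheta+\mathrm{const},\qquad\|\vartheta\|_{L^\infty(K)}\lesssim\|h\|_*+o(\|h\|_1),
\end{equation}
and $\varpi=h-(A_1-A_2)$ satisfies
\begin{equation}\label{w2}
\|\varpi/(E_1+E_2)\|_2\lesssim\eps^{3/2}\min(1,\|h\|_1/\eps).
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: the amplitude.} Let $\ell=\eps^{1-\alpha/8}$. Fix a real mollifier $\varrho\in C_c^\infty(-1,1)$ of mass $1$ whose moments of order $1,2,3$ vanish, and write $\tilde f=f*\ell^{-1}\varrho(\cdot/\ell)$. After shrinking $\mathcal U$, the function $p=p[\tilde f]$ is defined for $f\in\mathcal U$. The kernel of $\W$ is $C^{1+\alpha}$ in $y$, so
\begin{equation}\label{moll}
\|p[\tilde f]-p[f]\|_\infty\lesssim\ell^{1+\alpha}\|f\|_1=o(\eps)\|f\|_1 .
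\end{equation}

Write $u\in\mathcal S$ if $\ell^j\partial^ju$ is bounded for each $j\ge0$, uniformly in $\eps$ and $f\in\mathcal U$. Write $u\in\mathcal S^1$ if $u,u'\in\mathcal S$. Each $\ell^j\partial^j\tilde f$ is bounded for $\|\cdot\|_*$. Hence $\int\tilde f(x-z)|z|^\gamma k(x,z)\dd z\in\mathcal S$ whenever each $\ell^j\partial_x^jk$ is bounded in $C^1$ with respect to $z$. Since
\[
\partial_x\W_{\tilde f}=\int\tilde f(x-z)|z|^\gamma\big(\gamma\ee(pz)+e^{pz}\big)\dd z-1,
\]
implicit differentiation gives $p\in\mathcal S^1$.

With $\Phi=\Phi[\tilde f]$, we have
\begin{gather*}
Bu:=e^{-\Phi/\eps}\B_{\tilde f}(e^{\Phi/\eps}u)=\int\tilde f(x-z)|z|^\gamma z\int_0^1\omega\,u(x+s\eps z)\dd s\dd z-xu,\\
\omega=(1+s\eps)^\gamma\exp\Big(szp(x)+\eps\int_0^{sz}(sz-t)p'(x+\eps t)\dd t\Big).
\end{gather*}
Since $\W_{\tilde f}(x,p)=0$, the function $\beta=\eps^{-1}B1$ belongs to $\mathcal S$. Taylor's formula gives
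\[
Bu=\eps\Big(Du'+\beta u+\frac\eps\ell\,\mathcal Ru\Big),\qquad D=\int\tilde f(x-z)|z|^{\gamma+2}\int_0^1s\omega\dd s\dd z .
\]
Here $D\in\mathcal S$ is close to $\partial_p\W_\mu(x,p_\mu)>0$. The remainder $\mathcal Ru$ is an average of $\ell u''$ of the type just described, so $\mathcal R$ maps $\mathcal S^1$ into $\mathcal S$. Define $u_j\in\mathcal S^1$ by
\[
u_0=\exp\Big(-\int_0^x\beta/D\Big),\qquad Du_{j+1}'+\beta u_{j+1}=-\mathcal Ru_j,\quad u_{j+1}(0)=0 .
\]
Each step shortens the interval of definition by $O(\eps)$ only. For a large fixed $k$, the sum $U[f]=\sum_{j\le k}(\eps/\ell)^ju_j$ satisfies $BU\in\eps^4\mathcal S$. Moreover $\log U[f]$ is bounded, holomorphic in $f$, and real when $f$ is real.

\emph{Step 2: bounds on $A$.} For $f\in\mathcal U$ with $\|f-F\|_1\le\kappa_0\eps$, set
\[
A[f]=\chi\,e^{\Phi[\tilde f]/\eps}\,U[f]/Z[f],
\]
where $Z[f]$ makes the integral equal to $1$. If $\kappa_0$ is small, then $|Z[f]/Z[F]-1|\le\frac12$, so $A[f]$ is holomorphic. The difference $\Phi[F]-\Psi$ is constant on $[-L,L]$ and decreases outwards. It has dropped by at least $\kappa$ when $|x|\ge L_2-1$, so the errors due to $\chi$ are $O(e^{-\kappa/\eps}E)$. With \eqref{moll} and \eqref{Ebounds} we find that $A[F]\approx E$ on $[-L,L]$ and
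\begin{equation}\label{Ab}
|\eps^j\partial^jA[f]|\lesssim E\quad(j\le2),\qquad\|A[f]\|_{H^2}\lesssim\eps^{-5/4},\qquad\tn{\B_{\tilde f}A[f]}\lesssim\eps^4 .
\end{equation}
To obtain \eqref{Lam}, apply Cauchy's estimate twice: to $\log U[f]$ on $\mathcal U$, and to $(\Phi[\tilde f]-\Phi[f])/\eps=o(1)$ on an $L^1$-ball of fixed radius.

\emph{Step 3: proof of \eqref{w1}.} Let $f,u$ be supported in $K+[-1,1]$, and put $[f]=\|f\|_{H^{-2}}+\eps\|f\|_{H^{-1}}$. We claim that
\begin{equation}\label{bil}
\tn{\B(f,u)}\lesssim\|f\|_1\|u\|_E,\qquad\text{and}\qquad\tn{\B(f,u)}\lesssim[f]\ \text{ if }\ |\eps^j\partial^ju|\lesssim E\ \ (j\le2).
\end{equation}
The first bound follows from \eqref{deriv} and Minkowski's inequality. For the second, view $E^{-1}\B(f,u)$ and $\eps E^{-1}\partial_x\B(f,u)$ as integral operators acting on $f$. Their kernels have two $y$-derivatives bounded by $C|z|^{\gamma-1}$, except for a term $O(\eps)|z|^\gamma u(x)/E(x)$ in \eqref{deriv}, which has one such derivative. Schur's test concludes. The choice of $\varrho$ also gives
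\[
[u-\tilde u]\lesssim\min\big(\ell^2\|u\|_2,\ \ell^4\|u\|_{H^2}\big).
\]

Next we bound the truncation error. Let $m_0=\int\chi G$. By \eqref{fluxform}, $m_0^2\B_FF=\B(\chi G,\chi G)-m_0\chi\B(G,G)$. Recall that $x$ lies between $y$ and $x+s\eps z$. So after cancellation, each term of this expression and of its derivative contains either $1-m_0$ or a value of $G$ outside $[-L_2,L_2]$. Lemma \ref{lem:tail}, the choice of $L_2$ and the bound $E\ge e^{-C_0/\eps}$ give
\begin{equation}\label{trunc}
\tn{\B_FF}\lesssim e^{-C_0/\eps}\|F\|_2,\qquad\tn{\B_{F_1}F_1-\B_{F_2}F_2}\lesssim e^{-C_0/\eps}(\|F_1\|_2+\|F_2\|_2)\|h\|_2 .
\end{equation}
We also used the following consequence of Lemma \ref{lem:tail}: for $p=1,2$ and any $k$,
\begin{equation}\label{GF}
\|\langle x\rangle^k(G_1-G_2-h)\|_p\lesssim e^{-C_0/\eps}\|h\|_p .
\end{equation}

The remainder $w=F-A$ has zero mass, and
\begin{equation}\label{weq}
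\B_Fw=\B_FF-\B_{\tilde F}A-\B(F-\tilde F,A).
\end{equation}
Since $\ell\le\eps^{15/16}$,
\[
[F-\tilde F]\lesssim\ell^4\|A\|_{H^2}+\ell^2\|w\|_2\lesssim\eps^{5/2}+\eps^{11/8}\|w\|_E .
\]
Proposition \ref{prop:lin} now gives $\eps\|w\|_E\lesssim\eps^{5/2}+\eps^{11/8}\|w\|_E$. This proves \eqref{w1}, and also $[F-\tilde F]\lesssim\eps^{5/2}$.

\emph{Step 4: proof of \eqref{w2}.} Let $t=\|h\|_1/\eps$. If $t\ge\kappa_0/2$, use \eqref{w1}. Otherwise $E_1\approx E_2$. By Cauchy's estimate, the bounds \eqref{Ab} hold with an extra factor $t$ for $A_1-A_2$ and for $\B_{\tilde F_1}A_1-\B_{\tilde F_2}A_2$. Since $\varpi=w_1-w_2$,
\[
\B_{F_1}\varpi=(\B_{F_1}w_1-\B_{F_2}w_2)-\B(h,w_2).
\]
The last term has norm $O(\eps^{5/2}t)$ by \eqref{bil} and \eqref{w1}. In the difference of the identities \eqref{weq}, the main terms are $\B(F_2-\tilde F_2,A_1-A_2)$ and $\B(h-\tilde h,A_1)$. Their norms are $O(\eps^{5/2}t)$ and $O(\eps^{5/2}t+\eps^{11/8}\|\varpi\|_{E_1})$, as in Step 3. The other terms are smaller, by \eqref{Ab} and \eqref{trunc}. Proposition \ref{prop:lin} concludes the proof.
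\end{proof}

\subsection{Selection of the limit}

\begin{lem}\label{lem:sel}
Let $\gamma>1$ and $I(m)=\int_{m-1}^mp_{\nu_m}(x)\dd x$. Then $I'>0$ on $(0,1)$, and $\mu=\nu_{1/2}$.
\end{lem}

\begin{proof}
Let $0<t<1$ and $P=p_{\nu_m}(m-1+t)$. Put $X=t^{1+\gamma}\ee(Pt)$ and $Y=(1-t)^{1+\gamma}\ee(-P(1-t))$. The equation $\W=0$ reads
\[
m(X-t)-(1-m)\big(Y-(1-t)\big)=0 .
\]
So $X-t$ and $Y-(1-t)$ have the same sign. The first is negative if $P\le0$, and the second is negative if $P\ge0$. Hence both are negative. At fixed $t$ and $P$, the $m$-derivative of the left side is therefore $X+Y-1<0$, while its $P$-derivative is positive. Thus $\partial_mP>0$ and $I'>0$.

By \eqref{w1}, $\|F-A\|_1\to0$, and $A\lesssim E$. So $\mu=\nu_m$ is carried by the maximum points of $\Phi_\mu$, which forces $I(m)=0$. By symmetry $I(\frac12)=0$.
\end{proof}

Thus $\mu=\mu_\gamma$ for every $\gamma>0$. The set $\mathcal M$ of maximum points of $\Phi_\mu$ is $[-R,R]$ if $\gamma\le1$, and $\{\pm\frac12\}$ if $\gamma>1$.

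\section{Uniqueness of the regular profile}\label{sec:uniq}

In view of Theorem \ref{th:flux}, Lemma \ref{lem:bdd} and the identification of $\mu$, only uniqueness remains to be proved in Theorem \ref{th:uniq}. Evenness then follows by reflection. Suppose that along some sequence $\eps\to0$ there are regular profiles $G_1\neq G_2$. Both converge to $\mu=\mu_\gamma$, and $h\ne0$ by \eqref{GF}. Set
\[
\sigma=\min\Big(2,\frac{3+\gamma}2\Big),\qquad N=\|h\|_{H^{-\sigma}},\qquad H(x)=\int_{-\infty}^xh .
\]
Then $N\to0$ and $\|H\|_{H^{1-\sigma}}\approx N$.

\subsection{The entropy inequality}
Subtracting the equations for $p_i=p[F_i]$ gives
\begin{equation}\label{dp}
\psi'=-\frac{V_h+Th}D,\qquad Th(x)=\int|z|^\gamma z\,\big(\ee(p_1(x)z)-1\big)h(y)\dd y .
\end{equation}
Here $D=\int_0^1\partial_p\W_{F_2}(x,p_2+t(p_1-p_2))\dd t$, which converges in $C^1(K')$ to $D_\infty=\partial_p\W_\mu(x,p_\mu)>0$. Convolution with $|z|^\gamma z$ gains $2+\gamma$ derivatives locally. The kernel of $T$ carries a factor $|z|^{\gamma+2}$, so $T$ converges in norm to a compact operator $T_\infty\colon H^{-\sigma}\to C^1(K')$. Therefore $\|\psi'\|_{H^{\sigma-1}(K')}\lesssim N$. Since $\sigma-1>\frac12$,
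\begin{equation}\label{psiN}
\|\psi'\|_\infty\lesssim N,\qquad\Big|\int h\psi\Big|=\Big|\int H\psi'\Big|\lesssim N^2 .
\end{equation}

\begin{lem}\label{lem:ent}
Let $\mathcal E=\int(A_1-A_2)\Lambda\ge0$. Then
\[
\int h\psi\ge\kappa\eps\big(\mathcal E+\|h\|_1^2\big)-C\eps N^2 .
\]
In particular $\mathcal E+\|h\|_1^2\lesssim N^2/\eps$.
\end{lem}

\begin{proof}
Let $t=\|h\|_1/\eps$. The function $\Lambda$ vanishes somewhere, because $A_1$ and $A_2$ have the same mass. So $|\Lambda|\lesssim t$ by \eqref{Lam}. By \eqref{w2} and \eqref{Ebounds}, $\|\varpi\|_1\lesssim\eps^{1/4}\|h\|_1$. Pinsker's inequality then gives $\mathcal E\ge\|A_1-A_2\|_1^2\ge\frac12\|h\|_1^2$.

From $\Lambda\coth(\Lambda/2)\le2+|\Lambda|$ we get $\int(A_1+A_2)\Lambda^2\lesssim(1+t)\mathcal E$. Each $E_i$ is comparable to $A_i$ on $[-L,L]$ and exponentially small elsewhere. Hence $\|(E_1+E_2)\Lambda\|_2^2\lesssim\eps^{-1/2}(1+t)\mathcal E$, and \eqref{w2} yields
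\[
\Big|\int\varpi\Lambda\Big|\lesssim\eps^{5/4}\min(1,t)(1+t)^{1/2}\mathcal E^{1/2}\lesssim\eps^{1/4}\|h\|_1\mathcal E^{1/2}=o(\mathcal E).
\]
Since $\int h=0$, we have $\eps^{-1}\int h\psi=\mathcal E+\int\varpi\Lambda-\int h\vartheta$. The unit ball of $L^1(K)$ is precompact for $\|\cdot\|_*$, so $\|h\|_*\le\eta\|h\|_1+C_\eta N$ for every $\eta>0$. This controls $\int h\vartheta$ and proves the first claim. The second follows from \eqref{psiN}.
\end{proof}

\subsection{The limit problem}
Along a subsequence, $h/N\rightharpoonup h_\infty$ in $H^{-\sigma}$, $H/N\rightharpoonup H_\infty$ in $H^{1-\sigma}$, and $\psi/N\to\psi_\infty$ in $C^1(K)$. The identity \eqref{dp} passes to the limit. We write $V_\infty=V_{h_\infty}$.

\begin{lem}\label{lem:lim}
The following hold.
\begin{enumerate}
\item $h_\infty$ has zero mass and zero first moment, and it is supported in $\mathcal M$. More precisely, $\int_S|h|\lesssim e^{-\kappa/\eps}N$ for each compact set $S$ disjoint from $\mathcal M$.
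\item $\psi_\infty$ is constant on $\operatorname{supp}\mu$.
\item If $\gamma\ge1$, then $\langle h_\infty,v\xi\rangle=\int\xi V_\infty\dd\mu$ for all $\xi\in C_c^\infty(-L,L)$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) The first moment vanishes by \eqref{GF}. On $S$ the weights $E_i$ are exponentially small. It remains to use $|A_1-A_2|\le(A_1+A_2)|\Lambda|$, \eqref{w2} and $\|h\|_1\lesssim\eps^{-1/2}N$.

(2) Since $\min(\Lambda^2,|\Lambda|)\lesssim\Lambda(e^\Lambda-1)$, we have $\int A_2|\Lambda|\lesssim\mathcal E^{1/2}+\mathcal E$. Thus $\int A_2|\eps\Lambda/N|\lesssim\eps^{1/2}+N\to0$. Now $A_2\to\mu$, and $\eps\Lambda/N=\psi/N+\mathrm{const}+o(1)$ uniformly.

(3) Subtract the identities \eqref{stress} for $G_1$ and $G_2$, and use \eqref{GF}. For $\xi$ supported in $[-L,L]$ this gives
\begin{equation}\label{dstress}
\int h\,v_{G_1}\xi=b\int F_2V_h\,\xi+O\big(\eps\|h\|_1\|\xi\|_{C^1}\big).
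\end{equation}
For $\gamma\ge1$ we have $v_{G_1}\to v$ in $H^2_{\rm loc}$. Divide by $N$ and pass to the limit.
\end{proof}

\subsection{Proof of Theorem \ref{th:uniq} for $\gamma\le1$}
Here $2(\sigma-1)=1+\gamma$ and $V_h=(1+\gamma)|z|^\gamma*H$. Let $\rho=D^{-1/2}$. By \eqref{dp}, $\int h\psi=\int H(V_h+Th)/D$, which equals
\[
(1+\gamma)\iint|z|^\gamma\Big[\rho(x)\rho(y)+\tfrac12\big(\rho(x)-\rho(y)\big)^2\Big]H(x)H(y)\dd x\dd y+\int\frac{H\,Th}D .
\]
The Fourier transform of $|z|^\gamma$ is a negative multiple of $|k|^{-1-\gamma}$. So the part containing $\rho(x)\rho(y)$ is $-c_\gamma\|\rho H\|^2_{H^{1-\sigma}}$, with $c_\gamma>0$, plus a fixed compact form evaluated at $\rho H$. The kernel $|z|^\gamma(\rho(x)-\rho(y))^2$ has a continuous mixed derivative, which converges uniformly. This part and the term in $T$ are thus compact forms converging in norm.

By Lemma \ref{lem:ent}, $\liminf N^{-2}\int h\psi\ge0$. Also $\|\rho H\|_{H^{1-\sigma}}\approx N$. So the compact terms cannot tend to zero, which gives $H_\infty\ne0$. Weak lower semicontinuity of the norm gives $\langle H_\infty,(V_\infty+T_\infty h_\infty)/D_\infty\rangle\ge0$.

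The distribution $H_\infty$ is supported in $[-R,R]$. It annihilates every function in $H^{\sigma-1}_{\rm loc}$ that vanishes on $[-R,R]$, as one sees by translating the two halves of that function outwards. On $[-R,R]$ we have $p_\mu=0$, so $T_\infty h_\infty=0$ there. We conclude that
\begin{equation}\label{concl}
H_\infty\neq0,\qquad\langle H_\infty,V_\infty/D_\infty\rangle\ge0,\qquad\psi_\infty'=-V_\infty/D_\infty\ \text{ on }[-R,R].
\end{equation}

\emph{The case $\gamma<1$.} By Lemma \ref{lem:lim}(2), $V_\infty=0$ on $[-R,R]$. Hence $\langle H_\infty,V_\infty\rangle=0$. Since $H_\infty$ has zero mass, this means $\int|\hat H_\infty|^2|k|^{-1-\gamma}\dd k=0$, which contradicts \eqref{concl}.

\emph{The case $\gamma=1$.} Now $R=\frac12$ and $H_\infty=u'$, where $u\in L^2$ is supported in $[-\frac12,\frac12]$ and $V_\infty'=4u$. On that interval $v=0$ and
\[
D_\infty=\tfrac12\int|z|^3\mu(\mathrm dy)=\frac{1+12x^2}{16}.
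\]
Let $\zeta=V_\infty/D_\infty$. The left side in Lemma \ref{lem:lim}(3) is $\int u(v\xi)''=0$, so $\zeta(\pm\frac12)=0$. Lemma \ref{lem:lim}(2) gives $\int_{-1/2}^{1/2}\zeta=0$. Wirtinger's inequality therefore applies, and with integrals over $[-\frac12,\frac12]$,
\[
0\ge-4\langle H_\infty,\zeta\rangle=\int(D_\infty\zeta)'\zeta'=\int D_\infty\zeta'^2-\frac34\int\zeta^2\ge\frac{\pi^2-3}4\int\zeta^2 .
\]
Thus $\zeta=0$ on $[-\frac12,\frac12]$ and $u=0$, which contradicts \eqref{concl}.

\subsection{Proof of Theorem \ref{th:uniq} for $\gamma>1$}
Here $\sigma=2$. We first show that $\|H\|_1\lesssim N$. The functions $v_{G_1}$ converge to $v$ in $C^2_{\rm loc}$, and $v'(\pm\frac12)=\frac{1-\gamma}2\ne0$. So $v_{G_1}$ has simple zeros $x_\pm\to\pm\frac12$. Let $\chi_\pm$ be fixed smooth cut-offs, supported near $\pm\frac12$ and equal to $1$ in a neighbourhood of these points.

Let $\varphi$ be $1$-Lipschitz with $\varphi(0)=0$, and let $\varphi_\eps$ be its mollification at scale $\eps^{1/2}$. We have $\eps^{1/2}\|h\|_1\lesssim N$ and $|\int h\chi_\pm|\lesssim N$. With Lemma \ref{lem:lim}(1), this gives
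\[
\int h\varphi=\sum_\pm\int h\,v_{G_1}\xi_\pm+O(N),\qquad\xi_\pm=\chi_\pm\,\frac{\varphi_\eps-\varphi_\eps(x_\pm)}{v_{G_1}} .
\]
Here $|\xi_\pm|\lesssim1$ and $|\xi_\pm'|\lesssim\eps^{-1/2}$. So \eqref{dstress} gives $|\int h\varphi|\lesssim N$, as claimed.

It follows that $H/N$ converges strongly in $H^{-1}$. Thus $h_\infty\neq0$, and $H_\infty$ is a measure. Since $h_\infty=H_\infty'$ is supported in $\{\pm\frac12\}$, there are numbers $t_0,t_\pm$ such that
\[
\langle h_\infty,\varphi\rangle=t_0\big(\varphi(-\tfrac12)-\varphi(\tfrac12)\big)+\tfrac12t_-\varphi'(-\tfrac12)+\tfrac12t_+\varphi'(\tfrac12).
\]
Then $V_\infty(\pm\frac12)=t_0-\frac{1+\gamma}2t_\mp$, and Lemma \ref{lem:lim}(3) becomes $(1-\gamma)t_\pm+(1+\gamma)t_\mp=2t_0$. Hence $t_\pm=t_0$, which means that $h_\infty=t_0\,\partial_m\nu_m|_{m=1/2}$. By \eqref{dp}, $\psi_\infty'=t_0\,\partial_mp_{\nu_m}|_{m=1/2}$. Since $p_\mu(\pm\frac12)=0$, Lemma \ref{lem:lim}(2) gives
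\[
0=\psi_\infty(\tfrac12)-\psi_\infty(-\tfrac12)=t_0\,I'(\tfrac12).
\]
By Lemma \ref{lem:sel}, $t_0=0$. This contradicts $h_\infty\ne0$ and completes the proof. \qed

\section{Conclusion and perspectives}

The moment of order $1+\gamma$ is the threshold in the uniqueness problem. Below it, uniqueness fails for all parameters. At the threshold, it holds for every $\gamma>0$ in the nearly elastic regime.

\subsection{Larger inelasticity}
Uniqueness of the regular profile remains open outside the range of Theorem \ref{th:uniq} and the small-$\gamma$ range of \cite{ABCLT1,ABCLT2}. Our argument needs the jumps to be short. It also relies on compactness, and so gives no value for $a_0(\gamma)$.

\subsection{Stability}
We have not proved that the profile attracts the solutions of the evolution problem. For $\gamma>1$ the masses of the two peaks are fixed only by the balance $I(m)=0$, which is decided in a region of exponentially small density. Any relaxation should therefore be very slow.

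\appendix
\section{Proof of the linear estimate}\label{app}

Suppose that Proposition \ref{prop:lin} fails. Along a subsequence there are then functions $u=Eg$, which we may take real, supported in $K$ and such that $\int u=0$, $\|g\|_2=1$, and
\[
f_0:=\eps^{-1}E^{-1}\B_Fu\to0,\qquad f_1:=E^{-1}\partial_x\B_Fu\to0\qquad\text{in }L^2 .
\]
Both $f_0$ and $f_1$ are supported in $K$. We pass to further subsequences freely.

\emph{Step 1: an energy identity.} Let $k(x,y)=(1+\eps)^{1+\gamma}F(y)|z|^\gamma E(x+\eps z)/E(x)$. By \eqref{deriv},
\begin{equation}\label{A1}
\eps f_1=\int k(x,y)\big(g(x+\eps z)-g(x)\big)\dd y-\eps xg'+\Big(\int k\dd y-\Sigma_F-xq-\eps\Big)g .
\end{equation}
In particular $xg'\in L^2$, and so $2\int xg'g=-\int g^2$. Multiply \eqref{A1} by $2g$, integrate, and change variables in the term containing $g(x+\eps z)^2$. We obtain
\begin{gather}
\mathcal D:=\iint_{K\times K}k(x,y)\big(g(x+\eps z)-g(x)\big)^2=\int\Gamma g^2-2\eps\int f_1g,\label{A2}\\
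\Gamma=\int F(y)|z|^\gamma\Big[(1+\eps)^{1+\gamma}\frac{E(x+\eps z)}{E(x)}+\frac{E(x)}{E(x-az)}-2\Big]\dd y-2xq-\eps .\notag
\end{gather}
Since $q$ is uniformly Lipschitz, $\Gamma=2q\W_F(x,q)+O(\eps)$. Likewise, the last bracket in \eqref{A1} is $q\W_F(x,q)+O(\eps)$. Recall that $q=\theta p[F]$ and that $|p[F]|\ge\kappa$ wherever $\theta<1$. Hence $-q\W_F(x,q)\approx1-\theta\approx(|x|-L)_+$ on $K$. From \eqref{A2}, and then from \eqref{A1}, we deduce
\begin{equation}\label{A3}
\mathcal D+\int(|x|-L)_+g^2\lesssim\eps,\qquad\eps\|xg'\|_2\lesssim\eps^{1/2}.
\end{equation}

\emph{Step 2: $g^2$ concentrates at the origin.} Let $w_s=E(x)/E(x-saz)=\exp\int_0^{sbz}q(x-\eps t)\dd t$. Define $Y\in L^2$ by duality:
\[
\int\varphi Y=b^2\iint g(x)F(y)|z|^{\gamma+2}\int_0^1w_s\int_0^s\varphi(x-taz)\dd t\dd s\dd x\dd y .
\]
Then $\|Y\|_2\lesssim1$. The function $D_0=b^2\int F(y)|z|^{\gamma+2}\int_0^1sw_s\dd s\dd y$ is uniformly Lipschitz on $K$, with $D_0\approx1$, and
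\begin{equation}\label{A4}
\Big|\int\varphi\,(Y-D_0g)\Big|\lesssim\eps\|\varphi'\|_2\qquad(\varphi\in H^1).
\end{equation}
Applying \eqref{dual} to $\varphi/E$ gives $\eps Y'=\eps f_0-jg$, where
\[
j=b\int F(y)|z|^\gamma z\int_0^1w_s\dd s\dd y-x=\W_F(x,q)+O(\eps)=O\big((|x|-L)_++\eps\big).
\]
So $Y$ is bounded in $H^1(-L,L)$, and it converges uniformly there to some $Y_\infty$. On the layer $L\le|x|\le L+\eps^{3/4}$ we have $|Y'|\lesssim|f_0|+\eps^{-1/4}|g|$, so $Y$ remains bounded on it. Beyond the layer, \eqref{A3} gives $\int g^2\lesssim\eps^{1/4}$. Therefore $\int_{|x|>L}|gY|\to0$.

Let $\nu$ be the weak limit of $g^2\dd x$; it is a probability measure on $[-L,L]$. For $\zeta\in C_c^1(\R\setminus\{0\})$, take $\varphi=\zeta^2g$ in \eqref{A4} and use \eqref{A3}. This shows that $\nu\lesssim Y_\infty^2\mathbf 1_{[-L,L]}\dd x$ away from $0$. On $(-L,L)$ we have $|Y'|\lesssim|f_0|+|g|$, and so $(Y_\infty')^2\dd x\lesssim\nu$. Hence $|Y_\infty'|\lesssim|Y_\infty|$ almost everywhere.

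Now take $\varphi=\zeta E/D_0$ in \eqref{A4}, where $\zeta\ge0$ is a cut-off supported in $[-L,L]$ and equal to $1$ for $|x|\le L-\frac12$. Since $\int u=0$ and $\eps\|E\|_{H^1}\to0$, we get $\int\zeta EY/D_0\to0$. As $\int\zeta E/D_0\approx1$, the function $Y_\infty$ vanishes somewhere. By Gronwall's lemma $Y_\infty\equiv0$. Consequently
\begin{equation}\label{A5}
\nu=\delta_0,\qquad\int|gY|\to0 .
\end{equation}

\emph{Step 3: $\mathcal D=o(\eps)$.} Near $0$ we have $q=p[F]\to p_\mu$ in $C^1$. Expand $\Gamma$ to first order in $\eps$. The terms containing $q'$ cancel, and uniformly near $0$,
\[
\Gamma/\eps\to\Gamma_0(x):=\int|z|^\gamma e^{p_\mu(x)z}\big(1+\gamma-p_\mu(x)z\big)\mu(\mathrm dy)-1 .
\]
For $\tau\in\R$, the identity \eqref{A2} remains true when $(E,g,f_1)$ is replaced by $(e^{\tau x}E,e^{-\tau x}g,e^{-\tau x}f_1)$. This replaces $q$ by $q+\eps\tau$. It preserves the bound $\Gamma\le C\eps$ on $K$, and it adds $2\tau p_\mu\partial_p\W_\mu(x,p_\mu)$ to $\Gamma_0$. Since the left side of \eqref{A2} is nonnegative, \eqref{A5} gives
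\[
0\le\Gamma_0(0)+2\tau\,p_\mu(0)\,\partial_p\W_\mu(0,p_\mu(0))\qquad\text{for all }\tau .
\]
Thus $p_\mu(0)=0$, that is $v(0)=0$. By Proposition \ref{prop:limit}, $\Gamma_0(0)=-v'(0)\le0$. Then \eqref{A2} and \eqref{A5} give $\mathcal D=o(\eps)$.

\emph{Step 4: high frequencies.} Fix $\delta>0$ such that $F_0=F\mathbf 1_{|y|\ge3\delta}$ has mass at least $\kappa$. By Proposition \ref{prop:limit}, $\|F_0\|_\infty\lesssim\eps^{-1/2}$. Let $g_0=\zeta g$, where $\zeta$ is smooth, supported in $[-\delta,\delta]$, and equal to $1$ near $0$. Then $\|g-g_0\|_2\to0$ by \eqref{A5}, and
\[
\iint F_0(y)\,\big|g_0((1+\eps)x-\eps y)-g_0(x)\big|^2\dd x\dd y\lesssim\mathcal D+\eps^2=o(\eps).
\]
Compare two values $y,y'$ by the triangle inequality and apply Plancherel's theorem. We find
\[
\int|\hat g_0(\xi)|^2\,\Omega(\eps\xi)\dd\xi=o(\eps),\qquad\Omega(t)=\iint F_0(y)F_0(y')\sin^2\frac{t(y-y')}2\dd y\dd y' .
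\]
Fix $\eta>0$, and let $|t|\ge\eta$. For each $y'$, the set of $y\in K$ where $|\sin(t(y-y')/2)|\le r$ has measure at most $C_\eta r$. If $r$ is a small multiple of $\eps^{1/2}$, this set carries at most half of the mass of $F_0$. Hence $\Omega(t)\ge\kappa_\eta\eps$.

Let $\varphi$ be the part of $g_0$ with frequencies $|\xi|\le\eta/\eps$. We have shown that $\|g-\varphi\|_2\to0$, and clearly $\eps\|\varphi'\|_2\lesssim\eta$. By \eqref{A4} and \eqref{A5},
\[
\kappa\le\int D_0g^2=\int\varphi D_0g+o(1)=\int gY+O(\eta)+o(1)=O(\eta)+o(1).
\]
This is impossible for small $\eta$, and Proposition \ref{prop:lin} is proved. \qed

\end{document}
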